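# On the growth of the discrete spectrum under perturbations of the Toda lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the Toda lattice is perturbed, eigenvalues of its Jacobi matrix emerge from the continuous spectrum. Bilman and Nenciu observed this numerically and left the long-time behavior of these eigenvalues open. We prove that radiation creates unboundedly many of them, under an explicit sign condition that holds for the perturbations $\varepsilon r^2$ and $\varepsilon r^3$ with $\varepsilon>0$. The number of eigenvalues is unbounded for every summable solution with a uniformly decaying tail of nonvanishing energy. We construct solutions with a prescribed small radiation profile for which this number is finite and asymptotic to an explicit multiple of $\sqrt t$. Their eigenvalues return to the spectral edges at the rate $1/t$, with an explicit limiting distribution. The same constant gives a lower bound for every small localized initial datum on its natural time scale.

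## 1. Introduction

The aim of this paper is to describe, for large times, the eigenvalues that a perturbation of the Toda lattice pulls out of the continuous spectrum of its Lax operator. The question is tied to soliton resolution. A well localized Toda solution splits into finitely many solitons, one for each eigenvalue of a Jacobi matrix, and a dispersive tail governed by the reflection coefficient [10]. For the defocusing nonlinear Schrödinger equation, Deift and Zhou [7] showed that a description through scattering data survives perturbations of high order. One might hope to treat Fermi–Pasta–Ulam (FPU) lattices near the Toda lattice in the same way, with a fixed finite set of slowly moving eigenvalues.

Bilman and Nenciu [2] examined this numerically. They found that the initial eigenvalues settle near their original positions. They also found that new eigenvalues leave both edges of $[-1,1]$, even when there are none at first. Their computations could not decide the fate of the new eigenvalues, which they identified as an obstacle to the method of [7].

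Much rigorous work on these lattices concerns solitary waves. We mention the stability theorems of Friesecke and Pego [9], Mizumachi [12], and Benes, Hoffman and Wayne [1]. Lepri [11] recently studied the motion of Lax eigenvalues for finite chains at positive temperature. We know of no earlier theorem on the number or the asymptotic location of the emerging eigenvalues.

Our arguments use several known ideas. The link between few bound states and potentials of the form "derivative plus square" is developed by Damanik, Hundertmark and Simon [4], Damanik and Killip [5], and Damanik and Remling [6]. Effective attractive potentials for oscillating coefficients appear in the work of Raikov [14] and Duchêne and Raymond [8]. The mean flow driven by a wave train is classical [18]. Our comparison of fluxes is similar in spirit to Tao's monotonicity formula [16]. We solve from $t=\infty$ with a logarithmic phase, as Ozawa did [13], and use a normal form in the sense of Shatah [15]. Relative energy estimates go back to Dafermos [3].

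The paper is organized as follows. Section 2 sets up the equations. Section 3 treats general summable solutions, Section 4 proves the sharp counting law, and Section 5 treats small localized data. Two of the longer proofs are in the Appendix.

What we find is that radiation keeps producing eigenvalues. Near either spectral edge, a wave of amplitude $t^{-1/2}$ acts like an attractive potential of size $1/t$. The wave also drives a mean flow of that size. For the Toda lattice the two effects cancel. After a perturbation of the appropriate sign, a well of depth of order $1/t$ and width of order $t$ remains, and it holds on the order of $\sqrt t$ eigenvalues.

## 2. Background and Evolution Equations

Write $\nabla f_n=f_{n+1}-f_n$, $\nabla^-f_n=f_n-f_{n-1}$ and $\Delta=\nabla\nabla^-$. The strains $r_n$ and momenta $p_n$ satisfy
$$\dot r=\nabla p,\qquad \dot p=\nabla^-V'(r),\qquad V=V_0+\varepsilon u,\quad V_0(r)=e^{-r}+r-1. \tag{2.1}$$

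**Assumption 2.1.** $V\in C^6(\mathbb R)$, $V(0)=V'(0)=0$ and $c^2:=V''(0)>0$. Moreover $V(r)>0$ for $r\ne0$, and $V(r)\to\infty$ as $|r|\to\infty$.

We do not require $\varepsilon$ to be small. Put $V_3=V'''(0)$, $V_4=V''''(0)$ and $F(r)=V'(r)-c^2r$. The energy density and flux,
$$e_n=\tfrac12\big(p_n^2+V(r_n)+V(r_{n-1})\big),\qquad j_n=\tfrac12(p_n+p_{n+1})V'(r_n), \tag{2.2}$$
satisfy $\dot e=\nabla^-j$. Thus $\ell^2$ solutions are global and uniformly bounded in $\ell^2$. Membership in $\ell^1$ persists by Grönwall's inequality.

Let $L(t)$ be the Jacobi matrix with off-diagonal entries $\frac12e^{-r_n/2}$ and diagonal entries $-\frac12p_n$. Its essential spectrum is $[-1,1]$. For $\mu\ge0$, let $N_\pm(t;\mu)$ count its eigenvalues with $\pm\lambda>1+\mu/t$. Let $N_\pm(t)$ count those with $\pm\lambda>1$. The operator $2(1\mp L)$ is unitarily equivalent to
$$(H_\pm\phi)_n=(2\pm p_n)\phi_n-e^{-r_n/2}\phi_{n+1}-e^{-r_{n-1}/2}\phi_{n-1}, \tag{2.3}$$
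whose quadratic form we denote by $h_\pm$.

The dispersion relation is $\Omega(\xi)=2c\sin(\xi/2)$, $0<\xi<2\pi$. The group velocity $v=\Omega'(\xi)$ ranges once over $(-c,c)$, and $\Omega''=-\Omega/4$. The sign that governs our results is that of
$$D_\pm(v)=c^2(1+c^2\mp2v)+2V_3(1\mp v). \tag{2.4}$$
It vanishes identically exactly when $V-V_0=O(r^4)$. For the two perturbations featured in [2]:

- If $u=r^2$ and $\varepsilon>0$, then $D_\pm=2\varepsilon(c^2+2\mp2v)>0$ on $[-c,c]$.
- If $u=r^3$ and $0<\varepsilon\le\frac16$, then $c=1$ and $D_\pm=12\varepsilon(1\mp v)>0$ on $(-1,1)$.

For a bounded continuous profile $A$ on $(0,2\pi)$, set
$$\Lambda_\pm(v)=\frac{4|A(\xi)|^2D_\pm(v)}{\Omega(\xi)^3},\qquad \mathcal C_\pm(A)=\frac1\pi\int_{-c}^c\sqrt{2[\Lambda_\pm(v)]_+}\,dv, \tag{2.5}$$
where $v=\Omega'(\xi)$ and $[x]_+=\max(x,0)$. We put $\Lambda_\pm=0$ outside $(-c,c)$. In both examples, $\mathcal C_\pm(A)>0$ whenever $A\not\equiv0$.

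### 2.1. A normal form identity

Solutions of (2.1) are obtained by setting $r=\nabla q$ and $p=\nabla^-s$, where
$$\dot q=\nabla^-s,\qquad \dot s=V'(\nabla q). \tag{2.6}$$
Define
$$\mathsf R_n(q,s)=c^{-2}s_n^2+\tfrac12(q_n^2+q_{n+1}^2),\qquad \mathsf P_n(q,s)=q_n(s_n+s_{n-1}).$$
Along the linear flow $\dot q=\nabla^-s$, $\dot s=c^2\nabla q$, direct differentiation gives
$$\dot{\mathsf R}=\nabla\mathsf P,\qquad \dot{\mathsf P}=c^2\nabla^-\big(\mathsf R-\tfrac12r^2\big). \tag{2.7}$$

### 2.2. The effective potential

If $\psi=1+g$ is bounded above and below by positive constants, then
$$h_\pm[\psi f]=\sum e^{-r_n/2}\psi_n\psi_{n+1}(\nabla f_n)^2+\sum W_nf_n^2,\qquad W=\psi H_\pm\psi. \tag{2.8}$$
Up to terms cubic in $(r,p,g)$,
$$W=(1+g)\big(\ell(r,p)-\Delta g\big)+\mathcal Q(r,p,g), \tag{2.9}$$
where
$$\ell_n=\tfrac12(r_n+r_{n-1})\pm p_n,\qquad \mathcal Q_n=\pm p_ng_n+\tfrac12(r_ng_{n+1}+r_{n-1}g_{n-1})-\tfrac18(r_n^2+r_{n-1}^2).$$

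We will apply this to waves of the following form, where $\nabla\Theta=\xi$ and $v=\Omega'(\xi)$ to leading order:
$$r=(ze^{i\Theta}+\text{c.c.})+\bar r,\qquad p=(-ce^{-i\xi/2}ze^{i\Theta}+\text{c.c.})-v\bar r,\qquad \bar r=-\frac{4V_3|z|^2}{\Omega^2}. \tag{2.10}$$
With $\theta=\xi/2$, the first harmonic of $\ell$ has amplitude $ze^{-i\theta}(\cos\theta\mp c)$. It is cancelled by choosing
$$g=-\frac{\cos\theta\mp c}{4\sin^2\theta}\,ze^{i(\Theta-\theta)}+\text{c.c.} \tag{2.11}$$
The non-oscillating part of $W$ of order $|z|^2$ is then
$$(1\mp v)\bar r-\frac{|z|^2}{2}\left(\frac{(\cos\theta\mp c)^2}{\sin^2\theta}+1\right)=-\frac{2|z|^2D_\pm(v)}{\Omega^2}. \tag{2.12}$$

Errors will be handled by summation by parts. For $\kappa>0$,
$$\Big|\sum(\nabla^-B+U)f^2\Big|\le\kappa\sum(\nabla f)^2+\sum\tilde Uf^2,\qquad \tilde U_n=|U_n|+\frac{B_n^2+B_{n-1}^2}{\kappa}. \tag{2.13}$$

**Lemma 2.2.** *Let $n_0\ge0$ and $\gamma\le1$. Suppose $\sum_{n\ge k}(B_{n-1}^2+|U_n|)\le\gamma/k$ for all $k>n_0$. If $f_n=0$ for $n\le n_0$, the left side of (2.13) is at most $C\sqrt\gamma\sum(\nabla f)^2$.*

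*Proof.* Take $\kappa=\sqrt\gamma$. Then
$$\sum\tilde Uf^2=\sum_k(f_k^2-f_{k-1}^2)\sum_{n\ge k}\tilde U_n\le C\sqrt\gamma\sum_k\frac{|f_k|+|f_{k-1}|}{k}\,|\nabla^-f_k|.$$
Apply the Cauchy–Schwarz and Hardy inequalities. ∎

## 3. Analytical Results: Solutions with a Dispersive Tail

Our first result places no restriction on the size of the solution, and it allows solitary waves outside the sector considered.

**Theorem 1.** *Let $(r,p)$ solve (2.1) with $\ell^1$ initial data. Let $I$ be a bounded open interval, and put*
$$\delta(t)=\sup_{n/t\in I}\big(|r_n(t)|+|p_n(t)|\big).$$
*Fix a sign and a compact set $J\subset I$ such that $D_\pm>0$ on $J\cap[-c,c]$. If $(1+N_\pm(t))\sqrt{\delta(t)}\to0$, then*
$$\lim_{T\to\infty}\frac1{\log T}\int_1^T\sum_{n/t\in J}e_n(t)\,\frac{dt}t=0.$$
*Consequently, if $\delta(t)\to0$ and $\liminf_{t\to\infty}\sum_{n/t\in J}e_n(t)>0$, then*
$$\limsup_{t\to\infty}N_\pm(t)\sqrt{\delta(t)}>0,$$
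*and $N_\pm$ is unbounded.*

In both examples of Section 2, $\max(D_+,D_-)>0$ on the closed interval $[-c,c]$. Suppose a summable solution splits into finitely many supersonic solitary waves and a uniformly decaying remainder. If its number of eigenvalues is bounded, then the energy in the sound cone, fronts included, tends to zero in logarithmic mean.

The spectral input is an approximate Miura representation, proved in the Appendix.

**Lemma 3.1.** *Suppose $|r_n|+|p_n|\le\delta$ on a finite interval of integers, with $\delta$ sufficiently small. On that interval there are numbers $y_n=O(\sqrt\delta)$ such that, with $x_n=r_n-y_n$,*
$$\nabla^-y_n=r_n+p_n-V_0(x_n)-V_0(y_{n-1})+\epsilon_n,\qquad \sum|\epsilon_n|\le C(1+N_+)\sqrt\delta. \tag{3.1}$$

*Proof of Theorem 1.* The symmetry $(r_n,p_n)\mapsto(r_{-n},-p_{1-n})$ exchanges the two signs and reverses $v$. So we treat the upper sign. For $\chi\in C_c^\infty(\mathbb R)$ write $\chi_n=\chi(n/t)$.

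*Step 1: a priori bounds.* Put $\tilde q=\int_0^tp\,dt'$ and $\tilde s=\int_0^tV'(r)\,dt'$. Then $r=r(0)+\nabla\tilde q$ and $p=p(0)+\nabla^-\tilde s$. The pair $(\tilde q,\tilde s)$ solves the linear version of (2.6) with forcing $(p(0),\,c^2r(0)+F(r))$, which is bounded in $\ell^1$. Hence the Fourier transforms of $\tilde q$ and $\tilde s$ are $O(t)$ uniformly.

Their differences are bounded in $\ell^2$. Splitting at frequency $t^{-2/3}$ gives the first bound below. The second holds because the Fourier transform of $(\chi_n)$ is bounded in $L^1$:
$$\|\tilde q\|_2+\|\tilde s\|_2=O(t^{2/3}),\qquad \Big|\sum\chi_n\tilde q_n\Big|+\Big|\sum\chi_n\tilde s_n\Big|=O(t). \tag{3.2}$$
Summation by parts now shows that $\sum\chi_nr_n$ and $\sum\chi_np_n$ are bounded.

*Step 2: averaged conservation laws.* Fix an ultrafilter limit as $T\to\infty$. Whenever the inner sum is bounded, define
$$\langle f\rangle(\chi)=\operatorname*{LIM}_{T\to\infty}\frac1{\log T}\int_1^T\sum_n\chi_nf_n(t)\,\frac{dt}t.$$
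If $f$ is bounded in $\ell^1$ on compact subsectors, then $\langle f\rangle$ is a measure in $v$, unchanged by shifting $n$. It suffices to prove $\langle e\rangle(J)=0$ for every such limit.

By (3.2),
$$t\frac d{dt}\Big(\frac1t\sum\chi_n\tilde q_n\Big)=\sum\chi_n\Big(p_n+\frac nt\big(r_n-r_n(0)\big)\Big)+o(1).$$
The quantity being differentiated is bounded, and the contribution of $r(0)$ tends to zero. Arguing in the same way for $\tilde s$, and for $\sum\Xi(n/t)e_n$ with $\Xi'=\chi$, we obtain
$$\langle p\rangle+v\langle r\rangle=0,\qquad \langle V'(r)\rangle+v\langle p\rangle=0,\qquad \langle j\rangle+v\langle e\rangle=0.$$
We also have
$$\frac d{dt}\sum\chi_n\tilde q_np_n=\sum\chi_n\big(p_n^2-(r_n-r_n(0))V'(r_n)\big)+O(t^{-1/3}),$$
and the sum being differentiated is $O(t^{2/3})$.

From now on all test functions are supported in $I$, where $\delta(t)\to0$. Put $\nu=\langle r^2\rangle$ and $m_n=\frac12(p_n+p_{n+1})$. The preceding identities become
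$$\langle p^2\rangle=\langle e\rangle=c^2\nu,\qquad \langle rm\rangle=-v\nu,\qquad (c^2-v^2)\langle r\rangle=-\tfrac12V_3\nu. \tag{3.3}$$
Since $\langle(m+vr)^2\rangle\ge0$ and $m_n^2+\frac14(\nabla p_n)^2=\frac12(p_n^2+p_{n+1}^2)$,
$$\tfrac14\langle(\nabla p)^2\rangle\le(c^2-v^2)\nu. \tag{3.4}$$
In particular $\nu$ vanishes on $|v|>c$.

*Step 3: the spectral constraint.* Apply Lemma 3.1 on $tI$ for large $t$. By hypothesis, $\sum|\epsilon_n|\to0$. Testing (3.1) against $\chi\ge0$ shows that $\sum\chi_n(x_n^2+y_n^2)$ is bounded. Put $d=y-x$, so that $x^2+y^2=\frac12(r^2+d^2)$. The same test gives $(1-v)\langle r\rangle=\frac14(\nu+\langle d^2\rangle)$. By (3.3),
$$(c^2-v^2)\big(\nu+\langle d^2\rangle\big)=-2V_3(1-v)\nu. \tag{3.5}$$

Next rewrite (3.1) as
$$\tfrac12\nabla^-d_n=p_n+\tfrac12(r_n+r_{n-1})-V_0(x_n)-V_0(y_{n-1})+\epsilon_n.$$
Multiplying by $p_n$ and averaging gives $\frac12\langle d\,\nabla p\rangle=-(c^2-v)\nu$.

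Let $w$ be the density of the part of $\langle d^2\rangle$ that is absolutely continuous with respect to $\nu$. For each rational $\alpha$, positivity of $\langle(d+\frac\alpha2\nabla p)^2\rangle$ and (3.4) imply
$$w-2\alpha(c^2-v)+\alpha^2(c^2-v^2)\ge0\qquad\nu\text{-a.e.}$$
Therefore $(c^2-v)^2\le(c^2-v^2)w$, $\nu$-almost everywhere. Combining this with (3.5),
$$D_+(v)=(c^2-v)^2+(c^2-v^2)+2V_3(1-v)\le0\qquad\nu\text{-a.e.}$$
Thus $\nu(J)=0$, and so $\langle e\rangle(J)=0$. ∎

## 4. Analytical Results: Prescribed Radiation

We now construct radiating solutions and count their eigenvalues asymptotically. Constants in this section may depend on $V$ and $A$, but not on $t$ or $\eta$.

**Theorem 2.** *Let $A\in C_c^\infty((0,2\pi);\mathbb C)$. There are $\eta_0,t_0,C>0$ such that, for $0<\eta\le\eta_0$, equation (2.1) has an $\ell^1$ solution with the following properties.*

*(i) Uniformly in $n$,*
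$$r_n(t)=\frac{4\eta}{\sqrt{\Omega(\xi)t}}\operatorname{Re}\Big[A(\xi)e^{i(\xi n-\Omega(\xi)t+\beta(\xi)\log t)}\Big]+O(t^{-1}),\qquad \Omega'(\xi)=\frac nt.$$
*The first term is read as zero for $|n|\ge ct$, and*
$$\beta=\frac{\eta^2|A|^2}{c^2}\Big(\frac{V_3^2}{c^2}\big(1+\csc^2\tfrac\xi2\big)-V_4\Big).$$

*(ii) For every $t\ge t_0$, $N_\pm(t)<\infty$ and $\|L(t)\|\le1+C/t$.*

*(iii) For every $\mu\ge0$,*
$$\lim_{t\to\infty}\frac{N_\pm(t;\mu)}{\sqrt t}=\frac1\pi\int_{-c}^c\sqrt{2\big[\eta^2\Lambda_\pm(v)-\mu\big]_+}\,dv.$$
*In particular, $N_\pm(t)=\big(\eta\,\mathcal C_\pm(A)+o(1)\big)\sqrt t$.*

To prove that $N_\pm(t)$ is finite we need error bounds without logarithmic losses. We therefore build the logarithmic shift into the rays. Put
$$b(\xi,t)=\beta\log t+\frac{4\beta\beta''}{\Omega}\frac{\log t}t,\qquad X(\xi,t)=\Omega'(\xi)t-b_\xi(\xi,t).$$
For small $\eta$ we have $X_\xi\le-\Omega t/8$, so $x=X(\xi,t)$ defines $\xi=\xi(t,x)$ for $|x|<ct$. Set
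$$\Theta=\xi x-\Omega(\xi)t+b(\xi,t),\qquad z=\eta A(\xi)|\xi_x|^{1/2}. \tag{4.1}$$
Then $\Theta_x=\xi$ and $\Theta_t=-\Omega+b_t$. Derivatives of $b$ and $X$ in $t$ are taken at fixed $\xi$.

Let $\Sigma^k$ denote the functions $t^{-k}f(x/t,\log t)$, where all derivatives of $f$ are bounded uniformly in $\eta$, and $f$ is supported in $|x/t|\le c'$ for some fixed $c'<c$. For instance, $z\in\eta\Sigma^{1/2}$. We take $t_0$ large enough that the finitely many lattice shifts below keep these supports inside the cone.

**Proposition 4.1.** *For small $\eta$, system (2.6) has a solution $(q^a,s^a)+(\zeta,\sigma)$ for $t\ge t_0$ with the following properties.*

*(a) The sequences $r^a=\nabla q^a$ and $p^a=\nabla^-s^a$ are $O(\eta t^{-1/2})$ and are supported in $|n|\le c't$. They are given by (2.10) and (4.1) at $x=n$, with $v=\Omega'(\xi)$, up to second harmonics with amplitudes in $\Sigma^1$ and errors $O(t^{-3/2})$.*

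*(b) With $\rho=\nabla\zeta$ and $\varpi=\nabla^-\sigma$,*
$$\|(\zeta,\sigma)\|_2\le C\eta t^{-1/2},\qquad \|(\rho,\varpi)\|_2\le C\eta t^{-1}.$$

*(c) There is $C_1>c$ such that, for $k\ge C_1t$,*
$$\sum_{|n|\ge k}(r_n^2+p_n^2)\le\frac{C\eta^2}{k^2},\qquad \sum_{|n|\ge k}(\zeta_n^2+\sigma_n^2)\le\frac{C\eta^2}{k}.$$

The proof is in the Appendix.

*Proof of Theorem 2.* Part (c) implies summability, by Cauchy–Schwarz on dyadic blocks. If $\Omega'(\xi_0)=x/t$, then $\xi=\xi_0+O(t^{-1}\log t)$ and
$$\Theta=\xi_0x-\Omega(\xi_0)t+\beta(\xi_0)\log t+O(t^{-1}\log^2t).$$
Together with (a) and (b), this proves (i).

Choose $g$ by (2.11). By (2.9) and (2.12),
$$W_n=-\frac{2\eta^2}{t}\Lambda_\pm(n/t)+(w_2e^{2i\Theta}+\text{c.c.})+\nabla^-B_n+U_n, \tag{4.2}$$
where $w_2\in\Sigma^1$ and $B_n=\frac12(\zeta_n+\zeta_{n+1})\pm\sigma_n$. Here $U$ is the sum of two terms.

- The first is $O(t^{-3/2})$ and is supported in the cone.
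- The second collects the products involving $(\rho,\varpi)$. By (b), its $\ell^1$ norm is $O(1/t)$.

Outside the cone, $g=0$ and $|U_n|\le C(r_n^2+r_{n-1}^2)$.

Since $\|B\|_2^2=O(1/t)$, inequality (2.13) with $\kappa=\frac14$ gives $H_\pm\ge-C/t$. This is the norm bound in (ii).

Now impose $f_{\pm n_0}=0$, where $n_0=\lceil C_1t\rceil+2$. This changes each count by at most two and splits (2.8) into three forms. By (c) and Lemma 2.2, the two exterior forms are nonnegative when $\eta$ is small. The interior form is finite-dimensional, which completes (ii).

For (iii), we first absorb the second harmonic into $B$ and $U$. Split $w_2$ by a smooth cutoff at $|\xi-\pi|\approx\gamma$. The part near $\xi=\pi$ has $\ell^1$ norm $O(\gamma)$. If $w_2^\gamma$ is the other part, then
$$w_2^\gamma e^{2i\Theta}=\nabla^-\left(\frac{w_2^\gamma e^{2i\Theta}}{1-e^{-2i\xi}}\right)+O_\gamma(t^{-2}). \tag{4.3}$$
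Letting $\gamma\to0$ slowly, we obtain (4.2) without $w_2$ and with $\|B\|_2^2+\|U\|_1\to0$.

Fix a small $\kappa>0$ and let $\tilde U$ be as in (2.13). Put $l=\sqrt t/\kappa$. Going from left to right, cut the interior into blocks of length at most $l$ on which $\sum\tilde U\le\kappa/l$, separated by single sites. The number of separating sites is at most
$$Ct/l+l\|\tilde U\|_1/\kappa+2=C\kappa\sqrt t+o(\sqrt t).$$
If $f$ vanishes at these sites, then $\max f^2\le l\sum(\nabla f)^2$ on each block, and so $\sum\tilde Uf^2\le\kappa\sum(\nabla f)^2$.

The count $N_\pm(t;\mu)$ is the number of negative directions of $h_\pm[\phi]+2\mu t^{-1}\|\phi\|^2$. Also, $\psi$ and the kinetic coefficients in (2.8) tend uniformly to $1$. By min–max, up to $C\kappa\sqrt t+o(\sqrt t)$, this count lies between those of the two interior forms
$$(1+3\kappa')\sum(\nabla f)^2-\frac2t\sum\big(\eta^2\Lambda_\pm(n/t)-\mu-\kappa'\big)f_n^2,\qquad \kappa'\in\{\kappa,-\kappa\}.$$

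Bound the potentials above and below by step functions of $n/t$, and impose Dirichlet conditions at the finitely many jumps. On $k$ sites, the Dirichlet eigenvalues of $-\Delta$ are $4\sin^2\frac{\pi i}{2(k+1)}$, $1\le i\le k$. A step of length $ht$ and depth $w/t$ therefore contributes $\pi^{-1}h\sqrt{[w]_+t}+o(\sqrt t)$ negative directions to the form with kinetic coefficient one. Let $t\to\infty$, then refine the steps, and then let $\kappa\to0$. This gives (iii). ∎

Although the individual eigenvalues return to the edges, together they keep a finite weight. Write $\lambda_i=\frac12(z_i+z_i^{-1})$ with $|z_i|<1$.

**Corollary 4.2.** *For the solutions of Theorem 2,*
$$\lim_{t\to\infty}\sum_{\pm\lambda_i(t)>1}\log\frac1{|z_i(t)|}=\frac{\eta^2}2\int_{-c}^c[\Lambda_\pm(v)]_+\,dv.$$

*Proof.* By (ii), the sum equals $(1+o(1))\,t^{-1/2}\int_0^CN_\pm(t;\mu)\,d\sqrt{2\mu}$. Apply (iii) and dominated convergence, and use $\int_0^a\sqrt{a^2-k^2}\,dk=\pi a^2/4$. ∎

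## 5. Analytical Results: Small Localized Initial Data

The next result applies to every datum in the weighted space used in [2]. We write $\hat f(\xi)=\sum f_ne^{-in\xi}$.

**Theorem 3.** *Suppose $\sum(1+|n|)(|r_n^0|+|p_n^0|)<\infty$, and put*
$$A(\xi)=\frac{\hat r^0(\xi)-c^{-1}e^{i\xi/2}\hat p^0(\xi)}{2\sqrt{2\pi}},\qquad 0<\xi<2\pi.$$
*Let $N_\pm^\eta$ be the eigenvalue counts for the solution with initial data $\eta(r^0,p^0)$. Then $N_\pm^\eta(0)\le1$ for small $\eta$, while*
$$\liminf_{K\to\infty}\ \liminf_{\eta\to0}\ \frac{N_\pm^\eta(K\eta^{-2})}{\sqrt K}\ge\mathcal C_\pm(A).$$

The profile $A$ vanishes identically only for zero data. Hence, in both examples of Section 2, $\sup_tN_\pm^\eta(t)\to\infty$ as $\eta\to0$ for every nonzero datum. This includes data with $r^0\ge0$ and $p^0=0$, which have no eigenvalues initially.

*Proof.* For the bound at time zero, take $g=0$ in (2.8), impose $f_0=0$, and apply Lemma 2.2 on each half-line.

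Fix $K$ and put $t_*=K\eta^{-2}$. Let $\mathcal F\subset C_c^\infty(-c,c)$ be a finite-dimensional space on which
$$\mathfrak q(f)=\int(f'^2-2K\Lambda_\pm f^2)\,dv$$
is negative definite. By Dirichlet bracketing, we can take $\dim\mathcal F\ge(\mathcal C_\pm(A)-o(1))\sqrt K$ as $K\to\infty$. It suffices to show that $N_\pm^\eta(t_*)\ge\dim\mathcal F$ for small $\eta$.

Given $\gamma>0$, choose $A_\gamma\in C_c^\infty(0,2\pi)$ with $\|A-A_\gamma\|_{L^2}\le\gamma$ and $\|A_\gamma\|_\infty\le\|A\|_\infty$. Below, $C$ is independent of $\gamma$, and $o(1)$ refers to $\eta\to0$ with $\gamma$ fixed. Define
$$\mathcal T_n=-\frac{c^2}{\sqrt{2\pi}}\int\Omega^{-2}A_\gamma e^{i(n\xi-\Omega t)}\,d\xi+\text{c.c.},$$
and put $Q=\nabla^-\mathcal T$, $S=\dot{\mathcal T}$, $R=\nabla Q$, $P=\nabla^-S$. These solve the linear equations, and $\|(R,P)(0)-(r^0,p^0)\|_2\le C\gamma$.

By stationary phase, up to $O_\gamma(t^{-3/2})$, the pair $(R,P)$ is the oscillating part of (2.10) with
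$$z=e^{i\pi/4}A_\gamma(\xi)|t\Omega''|^{-1/2},\qquad \Theta=\xi n-\Omega t,\qquad \Omega'(\xi)=n/t.$$
The corresponding expansions hold for $Q$, $S$ and $\dot R$. In particular, $\|\dot R\|_\infty\le Ct^{-1/2}+C_\gamma(1+t)^{-3/2}$.

Set
$$(r^a,p^a)=\eta(R,P)-\eta^2c^{-2}V_3\,(\mathsf R,\mathsf P)(Q,S).$$
By (2.7),
$$\dot r^a=\nabla p^a,\qquad \dot p^a=\nabla^-\big(c^2r^a+\tfrac12V_3\eta^2R^2\big).$$
The leading non-oscillating parts of $\mathsf R$ and $\mathsf P$ are $4c^2|z|^2/\Omega^2$ and $-4vc^2|z|^2/\Omega^2$. So $(r^a,p^a)$ has the mean flow of (2.10), with $\eta z$ in place of $z$.

Let $(\rho,\varpi)=(r,p)-(r^a,p^a)$. The relative energy
$$\mathcal E=\sum\big(\tfrac12\varpi^2+V(r)-V(r^a)-V'(r^a)\rho\big)$$
is comparable to $\|(\rho,\varpi)\|_2^2$. Its derivative is
$$\dot{\mathcal E}=\sum\dot r^a\big(V'(r)-V'(r^a)-V''(r^a)\rho\big)+\sum\varpi\,\nabla^-\big(F(r^a)-\tfrac12V_3\eta^2R^2\big).$$
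Thus
$$\dot{\mathcal E}\le C\|\dot r^a\|_\infty\mathcal E+C_\gamma\eta^3(1+t)^{-1}\sqrt{\mathcal E}.$$
Since $\int_0^{t_*}\|\dot r^a\|_\infty\,dt\le C+o(1)$, Grönwall's inequality gives
$$\sup_{t\le t_*}\|(\rho,\varpi)\|_2\le(C\gamma+o(1))\eta. \tag{5.1}$$

We need a better bound for averages. Fix a normalized $f\in\mathcal F$, put $\chi=f^2$, and write $\chi_n=\chi(n/t_*)$. The Fourier transform of this sequence satisfies $\int_{-\pi}^\pi|\xi|^k|\hat\chi|\,d\xi\le C_kt_*^{-k}$. The pair $(\rho,\varpi)$ solves the linear lattice with forcing $(0,\nabla^-\Phi)$, where
$$\Phi=F(r)-\tfrac12V_3\eta^2R^2,\qquad \|\Phi\|_1\le(C\gamma+o(1))\eta^2$$
by (5.1). At time $t_*$, the Duhamel term has Fourier transform at most $Ct_*|\xi|\sup_t\|\Phi\|_1$.

The initial value of $(\rho,\varpi)$ is $O_\gamma(\eta)$ in the weighted norm of the theorem. Its free evolution therefore has Fourier transform
$$m_1e^{ic\xi t_*}+m_2e^{-ic\xi t_*}+O_\gamma\big(\eta(|\xi|+t_*|\xi|^3)\big),$$
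with constant vectors $m_1,m_2=O_\gamma(\eta)$. As $\chi(\pm c)=0$, its pairing with $(\chi_n)$ is $O_\gamma(\eta/t_*)$. Hence, at time $t_*$,
$$\Big|\sum\chi_n\ell(\rho,\varpi)_n\Big|\le(C\gamma+o(1))\eta^2. \tag{5.2}$$

Finally, let $g\in\ell^2$ solve $\Delta g=\eta\,\ell(R,P)$. It exists because $A_\gamma$ has compact support. By stationary phase it is given to leading order by (2.11), and its $\ell^2$ norm near the support of $(\chi_n)$ is at most $(C+o(1))\eta$. We insert (2.9) into $\sum\chi_nW_n$.

- Terms containing $(\rho,\varpi)$ are at most $(C\gamma+o(1))\eta^2$, by (5.1) and (5.2).
- Cubic terms are $O_\gamma(\eta^3)$.
- Second harmonics contribute $o(\eta^2)$, by the cutoff argument of (4.3).
- By (2.12), the remaining terms give $\eta^2\big(-2\int\Lambda_\pm f^2+O(\gamma)+o(1)\big)$.

Therefore
$$t_*\,h_\pm\big[(1+g)f(\cdot/t_*)\big]=\mathfrak q(f)+O(\gamma)+o(1),$$
uniformly on the unit sphere of $\mathcal F$. Choose $\gamma$ small and then $\eta$ small, and apply min–max. ∎

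## 6. Discussion and conclusions

For the two perturbations featured in [2], the emergence of eigenvalues is not a transient effect. Theorem 1 shows that a bounded number of eigenvalues is incompatible with a dispersive tail carrying energy. Theorem 2 gives the growth rate and the locations for an infinite-dimensional family of solutions. It also shows that the sign condition is the right one at this order: if $D_\pm\le0$ on the velocities present in the profile, then $N_\pm(t)=o(\sqrt t)$.

An extension of [7] to these lattices therefore cannot describe radiating solutions with a bounded number of poles of the Toda scattering data. By Corollary 4.2, the small poles cannot simply be discarded either, since their Blaschke sum has a positive limit.

We have not proved that the Toda soliton data of [2] satisfy the decay hypothesis of Theorem 1, and we make no claim about the eigenvalues attached to solitary waves. The solutions of Theorem 2 are summable, but we have not shown that they have a finite first moment. The law $N_\pm(t)\sim C\sqrt t$ as $t\to\infty$ remains open for general fixed localized data.

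## Appendix A. Proofs and remarks

### A.1. Proof of Lemma 3.1

If $\delta=0$, take $y=0$. Otherwise let $\phi$ be the formal solution of $H_+\phi=0$ with $\phi_0=\phi_1=1$. This choice makes the construction measurable in $t$. Call $n$ a node if $\phi_n\phi_{n+1}<0$ or $\phi_{n+1}=0$. By Sturm's oscillation and separation theorems [17, Chapter 4] and min–max, there are at most $N_++2$ nodes.

On the projective line, put
$$Y_n=e^{-r_n/2}\phi_n/\phi_{n+1},\qquad \omega_n=1/(1-Y_n).$$
The equation for $\phi$ reads $e^{-r_n}/Y_n+Y_{n-1}=2+p_n$. Equivalently,
$$\omega_n=\Phi_n(\omega_{n-1}),\qquad \Phi_n(\omega)=1+\frac{e^{-r_n}\omega}{1+(1+p_n-e^{-r_n})\omega}.$$
Let $M=1/(10\sqrt\delta)$. On $[-2M,2M]$, the map $\Phi_n$ is increasing and $\frac12\le\Phi_n(\omega)-\omega\le\frac32$. Since $\Phi_n$ is a Möbius bijection, the preimage of $[-M,M]$ lies in this interval.

Call $n$ exceptional if $|\omega_n|\le M$. A maximal run of exceptional indices has at most $4M+1$ elements. Unless it meets an endpoint of the given interval, it starts with $\omega<0$ and ends with $\omega>0$. As $\Phi_n(0)=1$, the first nonnegative value in the run lies in $[0,1)$, and this gives a node. So there are at most $N_++4$ runs.

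Set $y_n=0$ at exceptional indices and $y_n=-\log Y_n$ elsewhere. Then $y_n=O(\sqrt\delta)$. If neither $n-1$ nor $n$ is exceptional, then $e^{-x_n}+e^{-y_{n-1}}=2+p_n$, which is (3.1) with $\epsilon_n=0$. Inside a run $\epsilon_n=O(\delta)$, and at its two ends $\epsilon_n=O(\sqrt\delta)$. Each run therefore contributes $O(\sqrt\delta)$ to $\sum|\epsilon_n|$. ∎

### A.2. Proof of Proposition 4.1

*Step 1: the approximate solution.* Let $\mathcal L=\partial_t^2-c^2\Delta$. We have
$$\xi_t+X_t\xi_x=0,\qquad b_t\in\Sigma^1,\qquad X_t-\Omega'\in\Sigma^1.$$
For $a\in\Sigma^k$, Taylor expansion gives
$$e^{-im\Theta}\mathcal L(ae^{im\Theta})=d_ma+\Sigma^{k+1},\qquad d_m=\Omega(m\xi)^2-m^2\Omega(\xi)^2, \tag{A.1}$$
$$e^{-i\Theta}\mathcal L(ae^{i\Theta})=2\Omega b_ta-i\Omega\big(2a_t+2\Omega'a_x+\Omega''\xi_xa\big)+\Sigma^{k+2}. \tag{A.2}$$
Here $d_m<0$ for $m\ge2$. Every function $a=f(\xi)|\xi_x|^{1/2}$ with $f\in C_c^\infty$ solves
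$$2a_t+2X_ta_x+(X_t)_xa=0.$$
For such $a$, the bracket in (A.2) lies in $\Sigma^{5/2}$.

Put $a_1=-c^2z/\Omega^2$ and
$$\tau=\sum_{m=1}^4(a_me^{im\Theta}+\text{c.c.}),\qquad q^a=M_0(\xi)+\nabla^-\tau,\qquad s^a=M_1(\xi)+\dot\tau.$$
The amplitudes $a_m\in\eta\Sigma^{m/2}$, $m\ge2$, are chosen below. The mean parts are determined by
$$M_0'=4V_3\eta^2|A|^2/\Omega^2,\qquad M_1'=-\Omega'M_0',$$
and are extended by constants outside the cone. The first residual, $f^1=\dot q^a-\nabla^-s^a$, then lies in $\eta\Sigma^2$.

Write $r^a=\sum_{|m|\le4}r^{(m)}e^{im\Theta}$. Then $r^{(0)}=\bar r+\eta\Sigma^2$, with $\bar r$ as in (2.10), and $r^{(1)}=z+\eta\Sigma^{3/2}$. The second residual is
$$f^2=\dot s^a-V'(r^a)=\partial_tM_1-c^2r^{(0)}+\mathcal L\tau-F(r^a).$$
Replace $F$ by its quartic Taylor polynomial, with error $O(\eta t^{-5/2})$. Its $m$-th harmonic is a sum of terms in $\eta\Sigma^{k/2}$ with $k\ge\max(2,|m|)$ and $k\equiv m\pmod2$. We treat the harmonics in turn.

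- **Zero harmonic.** Modulo $\eta\Sigma^2$ it equals $(\Omega'^2-c^2)\bar r-V_3|z|^2$. This is zero because $c^2-\Omega'^2=\Omega^2/4$.

- **Second harmonic.** Take $a_2=V_3z^2/(2d_2)$ to leading order. Then $r^{(2)}=\frac{V_3}{2c^2}\cot^2(\xi/2)\,z^2+\eta\Sigma^2$.

- **First harmonic.** Modulo $\eta\Sigma^{5/2}$, the contribution of $F$ is
$$V_3\big(\bar rz+r^{(2)}z^*\big)+\tfrac12V_4|z|^2z=\Gamma|z|^2z,\qquad \Gamma=\frac{V_4}2-\frac{V_3^2}{2c^2}\big(1+\csc^2\tfrac\xi2\big).$$
By (A.2) it is cancelled if $b_t=-\Omega\Gamma|z|^2/(2c^2)$ modulo $\Sigma^2$. This holds by the choice of $b$, since $\beta=-2\Gamma\eta^2|A|^2/c^2$ and
$$-\frac{\Omega\Gamma}{2c^2}|z|^2=\frac{\beta}{t+4b_{\xi\xi}/\Omega}=\frac\beta t-\frac{4\beta\beta''\log t}{\Omega t^2}+\Sigma^2.$$

- **Remaining terms.** Use (A.1) to cancel the third harmonic in $\eta\Sigma^{3/2}$ by $a_3$. Then cancel the fourth and second harmonics in $\eta\Sigma^2$ by $a_4$ and by a correction of $a_2$ in $\eta\Sigma^2$. By the parity rule, these choices do not disturb the earlier cancellations.

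Each residual is now an element of $\eta\Sigma^2$ plus a term $O(\eta t^{-5/2})$ supported in the cone. Hence
$$\|f^i\|_2\le C\eta t^{-3/2},\qquad \|\nabla f^i\|_2\le C\eta t^{-2}. \tag{A.3}$$
Property (a) follows from the construction.

*Step 2: the exact solution.* Let $\mathcal T=a_1e^{i\Theta}+\text{c.c.}$, and put $Q=\nabla^-\mathcal T$, $S=\dot{\mathcal T}$, $R=\nabla Q$. These are $O(\eta t^{-1/2})$ and satisfy
$$\dot Q=\nabla^-S,\qquad \dot S=c^2R+O(\eta t^{-3/2}),\qquad r^a=R+O(\eta/t).$$
The remainder must solve
$$\dot\zeta=\varpi-f^1,\qquad \dot\sigma=c^2\rho+V_3R\rho+G-f^2,\qquad |G|\le C(\eta t^{-1}|\rho|+\rho^2).$$
The coefficient $R$ decays too slowly for a direct estimate of $(\rho,\varpi)$, so we remove it. Let $\mathsf R',\mathsf P'$ be the differentials of $\mathsf R,\mathsf P$ at $(Q,S)$ in the direction $(\zeta,\sigma)$. Set
$$\tilde\rho=\rho+c^{-2}V_3\mathsf R',\qquad \tilde\varpi=\varpi+c^{-2}V_3\mathsf P'.$$
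By the polarized form of (2.7), the term $V_3\nabla^-(R\rho)$ cancels from the equation for $\tilde\varpi$.

Let $E_0$, $E_1$, $\tilde E_1$ be the norms of $(\zeta,\sigma)$, $(\rho,\varpi)$, $(\tilde\rho,\tilde\varpi)$. We use the norm $(\sum c^2x_n^2+y_n^2)^{1/2}$ of a pair $(x,y)$, which the linear flows conserve. By (A.3),
$$|\dot E_0|\le C\big(\eta t^{-1/2}E_1+E_1^2+\eta t^{-3/2}\big),$$
$$|\dot{\tilde E}_1|\le C\big(\eta t^{-1}E_1+E_1^2+\eta t^{-3/2}E_0+\eta t^{-2}\big),$$
$$E_1\le\tilde E_1+C\eta t^{-1/2}E_0.$$

Solve backward from $(\zeta,\sigma)(T)=0$. As long as $t^{1/2}E_0+tE_1\le M\eta$ with $M\ge1$, integration improves this bound to $C(\eta+M^2\eta^2)$. Taking $M$ large and then $\eta$ small proves (b) on $[t_0,T]$, uniformly in $T$.

The coordinates are locally equi-Lipschitz in time. A diagonal subsequence as $T\to\infty$ converges to a solution on $[t_0,\infty)$, and Fatou's lemma preserves (b).

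*Step 3: spatial decay.* We treat $n\ge k$; the other side is symmetric. Put
$$w_n(t')=\big(1+e^{-(n-k+c_1t')}\big)^{-1},\qquad T=\frac{k}{2(c_1+c)},\qquad C_1=2(c_1+c).$$
For $k\ge C_1t$ we have $T\ge t$. On $t\le t'\le T$, the weight is at least $\frac12$ for $n\ge k$ and at most $e^{-k/2}$ for $n\le ct'$. Also
$$|\nabla w_n|\le\frac{3}{c_1}\min(\dot w_n,\dot w_{n+1}).$$
Since $|j_n|\le C(e_n+e_{n+1})$, the sum $\sum w_ne_n$ is nondecreasing in $t'$ when $c_1$ is large. Evaluating it at $T$, with (a) and (b), gives
$$\sum w_ne_n(t')\le C\eta^2\big(T^{-2}+e^{-k/2}\big)\le C\eta^2k^{-2}. \tag{A.4}$$
This is the first bound in (c).

Outside the cone, $\dot\zeta=\nabla^-\sigma$ and $\dot\sigma=c^2\nabla\zeta+F(r)$. In the derivative of $\sum w(c^2\zeta^2+\sigma^2)$, the linear flux is again dominated by $\dot w$. The other terms inside the cone contribute $O(\eta^2e^{-k/2})$. Therefore
$$\frac d{dt'}\sum w(c^2\zeta^2+\sigma^2)\ge-C\|\sigma\|_\infty\sum we-C\eta^2e^{-k/2}.$$
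Integrating from $t$ to $T$, and using (b) and (A.4), we obtain
$$\sum w(c^2\zeta^2+\sigma^2)(t)\le C\eta^2T^{-1}+C\eta^3k^{-3/2}+C\eta^2ke^{-k/2}\le C\eta^2k^{-1}.$$
This proves (c). ∎
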